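# The exact rate of rank modulation codes for limited-magnitude errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rank modulation stores a permutation in the relative charges of $n$ memory cells. Let $P(n,d)$ be the largest number of permutations of $\{1,\dots,n\}$ at pairwise $\ell_\infty$ distance at least $d$. For growing $d$, the known upper and lower bounds on $P(n,d)$ differ by a factor exponential in $n$. We close this gap. Whenever $d\to\infty$,
$$\log_2 P(n,d)=nR(d/n)+o(n),$$
where $R$ is the polygonal line through the points $(1/k,\log_2 k)$, $k=1,2,\dots$. Explicit codes with nearly linear-time encoding and decoding attain this rate. For $d=\Theta(n)$ we determine $P(n,d)$ up to a polynomial factor. Correcting errors of magnitude $t$ does not force minimum distance $2t+1$ in this metric, but we prove that the zero-error capacity is given by the same curve. The capacity is unchanged if $o(nt)$ Kendall errors must be corrected as well.

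## 1. Introduction

In rank modulation [1], data are stored as a permutation $\sigma\in S_n$, where $\sigma(i)\in[n]=\{1,\dots,n\}$ is the rank of the charge in cell $i$. Charge drift has two standard models.

- The *Kendall model* bounds the total number of exchanges of consecutive ranks.
- The *limited-magnitude model* [4, 5] allows every cell to move by a bounded number of ranks. Its metric is $d_\infty(\sigma,\tau)=\max_i|\sigma(i)-\tau(i)|$.

Mazumdar, Barg and Zémor [3] single out two main questions: to find the size of optimal codes, and to construct explicit coding schemes. For the Kendall model, [2] and [3] answer them up to an error $o(n\log n)$ in the number of stored bits.

We answer both questions for the limited-magnitude model up to an error $o(n)$. This gives the exact asymptotic number of bits per cell. All logarithms are to base 2.

### 1.1 Previous results

Write $n=kd+r$ with $k\ge1$ and $0\le r<d$, and put $\delta=d/n$. The *rate* of a code $C\subseteq S_n$ is $\frac1n\log|C|$.

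**Lower bounds.** Tamo and Schwartz [4] and Kløve, Lin, Tsai and Tzeng [5] used the permutations satisfying $\sigma(i)\equiv i\pmod d$ to prove
$$P(n,d)\ge ((k+1)!)^{r}\,(k!)^{d-r}. \tag{1}$$
This gives rate $1-\delta$ for $\delta\ge1/2$. Better rates come from products of short codes [4, 5, 11] and from the construction of Yehezkeally and Schwartz [9].

For small $\delta$ the Gilbert–Varshamov bound also beats (1). It gives rate $\log(1/\delta)-1+o(1)$ when $d\to\infty$ and $\delta\to0$. The ball volumes it uses were estimated in [7, 8].

The case $d=2$ is solved: $P(n,2)=n!/2^{\lfloor n/2\rfloor}$ [11, 12].

**Upper bounds.** Let $A(n,d)$ be the largest size of an *anticode*, a set of permutations with all distances less than $d$. Tamo and Schwartz [4] proved
$$P(n,d)\,A(n,d)\le n! \tag{2}$$
and constructed large anticodes. Optimal anticodes are known when $d\mid n$ [4] and when $d\ge n/2$ [6].

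Zhou, Schwartz, Jiang and Bruck [10] describe the situation as follows: "The exact capacity for codes in the $\ell_\infty$-metric is unknown. There is a large gap between the lower and upper bounds". To our knowledge, the optimal rate was not known for any $\delta\in(0,1)$.

### 1.2 New results

For $0<\delta\le1$ and $k=\lfloor1/\delta\rfloor$, define
$$R(\delta)=(k+1)(1-k\delta)\log(k+1)+k\big((k+1)\delta-1\big)\log k .$$
Thus $R(1/k)=\log k$, and $R$ is linear between consecutive points $1/k$. Put $R(\delta)=0$ for $\delta>1$. For $n=kd+r$ as above, let
$$U(n,d)=2^{nR(d/n)}=(k+1)^{(k+1)r}\,k^{k(d-r)} .$$

**Theorem 1 (optimal size).** There is an absolute constant $c$ such that, for all $2\le d\le n$,
$$R(d/n)-c\sqrt{\frac{\log d}{d}}\ \le\ \frac1n\log P(n,d)\ \le\ R(d/n). \tag{3}$$
Moreover, with $k=\lfloor n/d\rfloor$,
$$(n+1)^{-(k+1)^2}\,U(n,d)\ \le\ P(n,d)\ \le\ U(n,d). \tag{4}$$

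**Theorem 2 (explicit codes).** Let $d=d(n)\to\infty$ with $d\le n$. There are explicit codes of minimum distance at least $d$ and rate $R(d/n)-o(1)$. They can be encoded, and decoded from all errors of magnitude less than $d/2$, in deterministic time $n(\log n)^{O(1)}$.

For $\delta\ge1/2$ the optimal rate is $2(1-\delta)$, twice the rate of (1). When $d\to\infty$ and $d=o(n)$, the codes store one more bit per cell than the Gilbert–Varshamov bound guarantees.

The upper bound obtained from the anticodes of [4] has exponent $R(\delta)$ when $\delta\ge1/2$ or $1/\delta$ is an integer. It is not tight in general, as the column $\delta=2/5$ shows.

| $\delta$ | $3/4$ | $1/2$ | $2/5$ | $1/3$ |
|---|---|---|---|---|
| Construction (1) | 0.250 | 0.500 | 0.717 | 0.862 |
| Anticode bound of [4] | 0.500 | 1.000 | 1.371 | 1.585 |
| **Optimal rate $R(\delta)$** | **0.500** | **1.000** | **1.351** | **1.585** |

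Theorem 1 does not by itself settle the error-correction problem. The permutations $(1,2,3)$ and $(3,2,1)$ have distance 2, yet no permutation is within distance 1 of both. Let $Q(n,t)$ be the largest size of a code whose balls of radius $t$ in $S_n$ are disjoint. Then $Q(n,t)\ge P(n,2t+1)$, and the converse needs a separate argument.

**Theorem 3 (zero-error capacity).** If $t=t(n)\to\infty$ and $2t<n$, then
$$\log Q(n,t)=nR(2t/n)+o(n).$$

**Theorem 4 (both kinds of error).** Let $t\to\infty$, $2t<n$ and $K=o(nt)$. There exist codes of rate $R(2t/n)-o(1)$ that correct an error of magnitude at most $t$ together with any $K$ Kendall errors, occurring before or after it.

This rate is optimal by Theorem 3. For $0<\varepsilon<1$, take $t=\lfloor n^\varepsilon\rfloor$ and $K=\lfloor nt/\log n\rfloor$. The codes then have size $(n!)^{1-\varepsilon+o(1)}$, so they also attain the optimal Kendall scaling of [2, 3].

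**Corollary 5 (anticodes).** If $d\to\infty$ and $d\le n$, then $\log A(n,d)=\log n!-nR(d/n)+o(n)$. If $n/d$ is bounded, then $A(n,d)$ is within a polynomial factor of $n!/U(n,d)$.

### 1.3 Ideas and their sources

In (1), a group of $q$ cells shares $q$ well-separated ranks. The cells must take different ranks, so the group has $q!$ states rather than $q^q$. We replace each rank by a short run of consecutive ranks. The permutation constraint then becomes a balance condition, which costs almost nothing. A weighted counting argument shows that no further gain is possible.

The approach is guided by the entropy theory of perfect graphs [13], and by the link between permutation problems and capacity within a type [12]. The upper bound adapts the weighting argument for Tuza's set-pair inequality [14]. Balanced words under the $\ell_\infty$ distance were studied in [15].

The proofs use only (2), the theorems of Hall and Ramsey, and the hook length formula.

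We record two properties of $R$. For $k=\lfloor1/\delta\rfloor\ge1$,
$$\log k\le R(\delta)\le\log(k+1)\le 1/\delta. \tag{5}$$
On $[1/(k+1),1/k]$ the slope of $R$ is $-k(k+1)\log(1+1/k)$. Its absolute value is at most $(k+1)\log e\le 2(\log e)/\delta$. Integrating gives
$$0\le R(\delta)-R(\delta')\le 2\log(\delta'/\delta)\qquad(0<\delta\le\delta'). \tag{6}$$

## 2. The upper bound

A *$d$-box* is a set of the form
$$\{\sigma\in S_n:\ \sigma(i)\in I_i\text{ for all }i\},$$
where each $I_i$ consists of $d$ consecutive integers. Any two permutations in a $d$-box have distance less than $d$.

**Lemma 6.** For $1\le d\le n$ there is a random $d$-box that contains each $\sigma\in S_n$ with probability exactly $1/U(n,d)$.

*Proof.* Write $n=kd+r$. Split $[n]$ into consecutive segments
$$E_0,F_1,E_1,\dots,F_k,E_k,\qquad |E_j|=r,\quad |F_j|=d-r.$$
Choose a random interval $I$ of length $d$ as follows. For $j=1,\dots,k$, take
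$$E_{j-1}\cup F_j\ \text{ with probability }\frac{k+1-j}{k(k+1)},\qquad F_j\cup E_j\ \text{ with probability }\frac{j}{k(k+1)}.$$
For each $j$ the two probabilities sum to $1/k$. So this is a probability distribution, and every point of $F_j$ lies in $I$ with probability $1/k$.

For $0\le j\le k$, every point of $E_j$ lies in $I$ with probability
$$\frac{j+(k-j)}{k(k+1)}=\frac1{k+1}.$$

Let $I_1,\dots,I_n$ be independent copies of $I$. A permutation takes each value exactly once, so it lies in the resulting box with probability
$$\prod_{v\in[n]}\Pr[v\in I]=(k+1)^{-(k+1)r}k^{-k(d-r)}.\qquad\square$$

Taking expectations, every $C\subseteq S_n$ satisfies
$$|C|\le U(n,d)\cdot\max_{B\text{ a }d\text{-box}}|C\cap B|. \tag{7}$$
A code of minimum distance at least $d$ meets each $d$-box at most once. This proves the upper bounds in (3) and (4).

Taking $C=S_n$ in (7) gives $A(n,d)\ge n!/U(n,d)$. Together with (2), this shows that Corollary 5 follows from Theorem 1.

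## 3. Explicit codes of optimal rate

### 3.1 Construction

Fix an integer $w$ with $1\le w\le d/2$, and put
$$N=\lfloor n/w\rfloor,\qquad D=\lceil (d-1)/w\rceil+1 .$$
Split the first $Nw$ ranks into *runs*
$$T_j=\{(j-1)w+1,\dots,jw\},\qquad j\in[N].$$
For $b\in[D]$, let $q_b$ be the number of $j\in[N]$ with $j\equiv b\pmod D$. Split the first $Nw$ cells into fixed groups $G_1,\dots,G_D$ with $|G_b|=q_bw$. Empty groups are ignored.

A codeword is specified by giving each cell $i\in G_b$ a label $z_i\in[q_b]$, so that every label occurs exactly $w$ times in $G_b$. Ranks are then assigned by the following rule.

> The $s$-th cell of $G_b$ with label $a$ receives the $s$-th rank of the run $T_{b+(a-1)D}$.

Each remaining cell $i>Nw$ receives rank $i$ and the fixed label $z_i=1$. Every rank is used exactly once, so the result is a permutation $\sigma_z$. Let $C_w$ be the set of these permutations. For $w=1$ this is construction (1), up to the order of the cells.

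### 3.2 Distance

Suppose $|z_i-z_i'|=\ell\ge1$. Then $\sigma_z(i)$ and $\sigma_{z'}(i)$ lie in runs whose indices differ by $\ell D$. They therefore differ by at least
$$(\ell D-1)w+1\ \ge\ \ell\big((D-1)w+1\big)\ \ge\ \ell d.$$
Hence
$$|\sigma_z(i)-\sigma_{z'}(i)|\ge d\,|z_i-z_i'|\qquad\text{for all }i. \tag{8}$$
In particular, distinct labellings give permutations at distance at least $d$.

### 3.3 Size

The bounds $m!\ge(m/e)^m$ and $w!\le e\sqrt w\,(w/e)^w$ give
$$|C_w|=\prod_b\frac{(q_bw)!}{(w!)^{q_b}}\ \ge\ \prod_b\frac{q_b^{\,q_bw}}{(e\sqrt w)^{q_b}} .$$
If $D\le N$, then $\prod_b q_b^{q_b}=U(N,D)$ by the definition of $U$. If $D>N$, this product is 1. In both cases it equals $2^{NR(D/N)}$, so
$$\log|C_w|\ge Nw\,R(D/N)-N\log(e\sqrt w). \tag{9}$$

We have $d\le Dw\le d+2w$ and $n-w\le Nw\le n$. Since $n\ge d$,
$$1\le\frac{D/N}{d/n}\le\frac{1+2w/d}{1-w/d}.$$
By (6), $R(D/N)\ge R(d/n)-O(w/d)$. By (5) and (6),
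$$(n-Nw)R(D/N)\le wR(d/n)\le nw/d.$$
Substituting into (9) gives
$$\frac1n\log|C_w|\ \ge\ R(d/n)-O\!\left(\frac wd+\frac{\log(2w)}{w}\right), \tag{10}$$
with an absolute implied constant.

Take $w=\lfloor\sqrt{d\log d}\rfloor$ for $d\ge16$, and $w=1$ for $2\le d<16$. This proves the lower bound in (3).

### 3.4 Algorithms: proof of Theorem 2

Take $w=\min(\lfloor\sqrt d\rfloor,\lceil\log n\rceil)$. Then $w\to\infty$ and $w/d\to0$, so the error term in (10) is $o(1)$.

**Encoding.** In each group, place the labels one at a time. When $jw$ cells remain unlabelled, read $\lfloor\log\binom{jw}{w}\rfloor$ message bits. Use them to choose the $w$ cells that receive the next label.

The choice is made with the standard bijection
$$\{x_1<\dots<x_w\}\longmapsto\sum_{s=1}^w\binom{x_s}{s}$$
from the $w$-subsets of $\{0,\dots,jw-1\}$ to $\{0,\dots,\binom{jw}w-1\}$. Its inverse is computed greedily by binary search, on integers of $O(w\log n)$ bits. A balanced search tree maintains the list of unlabelled cells.

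There are $N$ choices in total. Each takes time polynomial in $w$ and $\log n$, and loses less than one bit to rounding. The encoder therefore runs in time $n(\log n)^{O(1)}$ and stores at least $\log|C_w|-N=nR(d/n)-o(n)$ bits.

**Decoding.** Suppose the received ranks satisfy $|y_i-\sigma_z(i)|<d/2$ for all $i$. The runs available to cell $i$ are at mutual distance at least $d$. Exactly one of them is at distance less than $d/2$ from $y_i$, and it is found by rounding.

This recovers each $z_i$ separately. Applying the subset bijections then recovers the message within the same time bound. $\square$

## 4. Optimality up to a polynomial factor

Section 3 spaces the runs slightly more than $d$ apart, to allow for a cell's position inside its run. For bounded $k$, a ballot condition removes the need for this margin.

Call a word over $[q]$ with $w$ copies of each letter a *ballot word* if every prefix contains at least as many letters $a+1$ as letters $a$, for all $a<q$. These words correspond to standard Young tableaux of rectangular shape $q\times w$. By the hook length formula [16], their number is
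$$B(q,w)=\frac{(qw)!}{(w!)^q}\ \prod_{j=0}^{q-1}\binom{w+j}{j}^{-1}. \tag{11}$$

Let $w\le d$ and fix an offset $b$. Given a ballot word on $qw$ cells, assign the rank
$$b+(a-1)d+s$$
to the cell holding the $s$-th occurrence of the letter $a$. These ranks are distinct, and the set of ranks used does not depend on the word.

**Lemma 7.** Distinct ballot words give rank vectors at $\ell_\infty$ distance at least $d$.

*Proof.* Consider the first cell where the words differ, and let its two letters be $a<a'$. Suppose the common prefix contains $s$ copies of $a$ and $s'$ copies of $a'$. The ballot condition gives $s'\ge s$. The two ranks of this cell therefore differ by $(a'-a)d+(s'-s)\ge d$. $\square$

Now let $n=kd+r$. Use two groups of cells, with parameters
$$(q,w,b)=(k+1,\,r,\,0)\qquad\text{and}\qquad(q,w,b)=(k,\,d-r,\,r).$$
Their rank sets are $\bigcup_jE_j$ and $\bigcup_jF_j$ from Lemma 6, which partition $[n]$. By Lemma 7,
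$$P(n,d)\ge B(k+1,r)\,B(k,d-r). \tag{12}$$

The multinomial coefficient in (11) is the largest of at most $(qw+1)^{q-1}$ coefficients whose sum is $q^{qw}$. Also $\binom{w+j}{j}\le(w+1)^j$. So, when $qw\le n$,
$$B(q,w)\ge q^{qw}(n+1)^{-(q-1)(q+2)/2}.$$
Substituting into (12) gives $P(n,d)\ge U(n,d)(n+1)^{-(k^2+2k-1)}$. This proves (4) and completes the proof of Theorem 1. $\square$

Since $B(2,w)$ is a Catalan number, two special cases are
$$\frac1{r+1}\binom{2r}{r}\le P(n,n-r)\le4^r\qquad(r\le n/2)$$
and
$$\frac1{d+1}\binom{2d}{d}\le P(2d,d)\le\binom{2d}{d}.$$
The last upper bound is (2) applied to the anticode $S_d\times S_d$. For example, we obtain $P(40,20)>6.5\cdot10^9$, within a factor 21 of optimal. Construction (1) gives $2^{20}$.

## 5. The zero-error capacity

Call $\sigma,\tau\in S_n$ *$t$-confusable* if some permutation is within distance $t$ of both. We first give a sufficient condition for confusability. We then show that every large enough set of permutations of diameter slightly below $2t$ contains a pair satisfying it.

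For a pair $\sigma,\tau$, put
$$a_i=\min(\sigma(i),\tau(i)),\qquad b_i=\max(\sigma(i),\tau(i)).$$
For integers $u\le v$, define the crossing number
$$X(u,v)=\#\{i:\ a_i\le u,\ b_i>v\}.$$
We write $x_+=\max(x,0)$.

**Lemma 8.** If $X(u,v)\le(2t-v+u)_+$ for all integers $u\le v$, then $\sigma$ and $\tau$ are $t$-confusable.

*Proof.* When $a_i<b_i$, taking $u=a_i$ and $v=b_i-1$ shows that $b_i-a_i\le2t$. So each interval
$$J_i=[b_i-t,\ a_i+t]\cap[n]$$
is nonempty. A system of distinct representatives of the $J_i$ is a permutation within distance $t$ of both $\sigma$ and $\tau$.

Any union of the $J_i$ splits into maximal intervals. By Hall's theorem, it therefore suffices to show that each interval $[\alpha,\beta]\subseteq[n]$ contains $J_i$ for at most $\beta-\alpha+1$ indices $i$.

Put $u=\beta-t$ and $v=\alpha+t-1$, and let
$$Y=\{i:a_i\le u\},\qquad Z=\{i:b_i>v\}.$$
If $u\ge0$, then $Y$ is the union of two $u$-element sets whose symmetric difference has size $X(u,u)\le2t$. Thus $|Y|\le u+t=\beta$. If $u<0$, then $Y$ is empty and the same bound holds. Symmetrically, $|Z|\le n-\alpha+1$.

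Suppose $J_i\subseteq[\alpha,\beta]$. If $\beta<n$ then $i\in Y$, and if $\alpha>1$ then $i\in Z$. The case $[\alpha,\beta]=[n]$ is trivial, and the bounds on $|Y|$ and $|Z|$ settle the other cases with $\alpha=1$ or $\beta=n$.

In the remaining case it suffices to bound $|Y\cap Z|$.

- If $u\le v$, then $|Y\cap Z|=X(u,v)\le 2t-v+u=\beta-\alpha+1$.
- If $u>v$, then $Y\cup Z=[n]$, so $|Y\cap Z|=|Y|+|Z|-n\le\beta-\alpha+1$. $\square$

The next lemma is a Plotkin-type averaging bound.

**Lemma 9.** Suppose $m\ge2$ permutations have pairwise distances at most $\Delta$. For any $u\le v$, the average of $X(u,v)$ over their $\binom m2$ pairs is at most
$$\frac m{m-1}\,(\Delta-v+u)_+ .$$

*Proof.* Put $L=(\Delta-v+u)_+$. For each cell $i$, let $p_i$ be the number of the permutations that give it rank at most $u$. Let $p_i'$ be the number that give it rank greater than $v$. The sum of $X(u,v)$ over all pairs is $\sum_ip_ip_i'$.

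If $p_ip_i'>0$, the distance assumption forces every rank counted by $p_i$ or $p_i'$ into
$$[v+1-\Delta,\ u]\ \cup\ [v+1,\ u+\Delta].$$
This set has $2L$ elements, and each permutation uses each of them at most once. Therefore
$$\sum_{i:\ p_ip_i'>0}(p_i+p_i')\le2Lm.$$
Since $p_i+p_i'\le m$, we have $p_ip_i'\le m(p_i+p_i')/4$. So $\sum_ip_ip_i'\le m^2L/2$. Divide by $\binom m2$. $\square$

**Proof of Theorem 3.** The lower bound follows from $Q(n,t)\ge P(n,2t+1)$, Theorem 1 and (6).

For the upper bound, fix $0<\varepsilon<1/8$, and let $C$ be a code with no $t$-confusable pair. We show that its rate is at most $R(2t/n)+O(\varepsilon)+o(1)$.

*Case 1: $t\le\varepsilon n$.* Put $k=\lfloor n/(2t)\rfloor$. Split $[n]$ into at most $k+1$ intervals of length at most $2t$. Suppose that $\sigma(i)$ and $\tau(i)$ lie in the same interval for every $i$.

For this pair, $X(u,v)=0$ unless $u$ and $v+1$ lie in a common interval. If that interval has $x$ elements at most $u$ and $y$ elements greater than $v$, then
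$$X(u,v)\le2\min(x,y)\le x+y\le2t-v+u.$$
By Lemma 8 the pair is confusable. A codeword is thus determined by the intervals containing its $n$ entries, so $|C|\le(k+1)^n$. By (5), the rate is at most
$$R(2t/n)+\log(1+1/k)=R(2t/n)+O(\varepsilon).$$

*Case 2: $t>\varepsilon n$.* Put
$$g=\lceil\varepsilon t\rceil,\qquad \Delta=2t-4g,\qquad m=\lceil2/\varepsilon\rceil+1 .$$
For large $t$ we have $\Delta\ge2t(1-4\varepsilon)>0$. Also $\Delta/(m-1)\le g$.

Call $(u',v')$ a *grid pair* if $0\le u'\le v'\le n$ and both entries are multiples of $g$. There are at most $(\varepsilon^{-2}+1)^2$ grid pairs.

We claim that for any two distinct codewords in a common $\Delta$-box, some grid pair satisfies
$$X(u',v')>(\Delta-v'+u')_++g. \tag{13}$$

Suppose not, and let $u\le v$. We have $X(u,v)=0$ unless $1\le u\le v<n$ and $v-u<\Delta$. In that range, round $u$ and $v$ down to multiples $u'$ and $v'$ of $g$. At most $2g$ cells have $u'<a_i\le u$, and $v'-u'\ge v-u-g$. Hence
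$$X(u,v)\le X(u',v')+2g\le\Delta-v+u+4g=2t-v+u.$$
Lemma 8 makes the two codewords confusable. This contradiction proves the claim.

Fix a $\Delta$-box. Colour each pair of codewords in it by a grid pair satisfying (13). There is no monochromatic set of $m$ codewords: by Lemma 9, the average of $X(u',v')$ over such a set would be at most $(\Delta-v'+u')_++g$.

Both $m$ and the number of colours are bounded in terms of $\varepsilon$. By Ramsey's theorem, the box contains at most $M(\varepsilon)$ codewords, for a constant $M(\varepsilon)$. Now (7) and (6) give
$$\frac1n\log|C|\le R(\Delta/n)+\frac{\log M(\varepsilon)}n\le R(2t/n)+O(\varepsilon)+o(1).$$

Letting $\varepsilon\to0$ completes the proof. $\square$

## 6. Adding Kendall errors

**Proof of Theorem 4.** Put
$$h=\Big\lceil\sqrt{t(1+K/n)}\Big\rceil,\qquad d=2t+h.$$
Then $h=o(t)$ and $K/h=o(n)$. By (6), $R(d/n)=R(2t/n)-o(1)$. If $d>n$, then $R(d/n)=0$ and a single codeword suffices. Otherwise take the code $C_w$ of Section 3.3, which has rate $R(d/n)-o(1)$.

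A Kendall error changes two ranks by one each. So every received word has the form
$$\sigma_z+e+f,\qquad \|e\|_\infty\le t,\quad \|f\|_1\le2K.$$
Suppose $\sigma_z+e+f=\sigma_{z'}+e'+f'$. By (8),
$$(2t+h)\,|z_i-z_i'|\le2t+|f_i-f_i'|.$$
The labels are integers, so $h|z_i-z_i'|\le|f_i-f_i'|$ for every $i$. Summing over $i$ gives
$$\|z-z'\|_1\le s:=\lfloor4K/h\rfloor=o(n).$$

At most $\binom{2n+s}{s}=2^{o(n)}$ vectors in $\mathbb Z^n$ have $\ell_1$ norm at most $s$. So each codeword can be confused with at most $2^{o(n)}$ others. Greedy selection gives a subcode of size $|C_w|\,2^{-o(n)}$ in which no two codewords can be confused. $\square$

## 7. What remains open

For fixed $d\ge3$, Theorem 1 leaves a gap of $O(\sqrt{(\log d)/d})$ bits per cell. Theorem 4 is an existence result, since its last step is greedy. For Kendall errors alone, our results do not determine the term of order $n$ in the logarithm of the optimal code size.
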